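\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\D{{\mathcal{D}}}
\def\M{{\mathcal{M}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\title[Logarithmic $1$-forms of gain-graphic arrangements]{Logarithmic $1$-forms and residue ideals of gain-graphic arrangements}
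\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Murai described the module of logarithmic $1$-forms of a graphic arrangement in terms of cliques. We extend their description to every arrangement whose hyperplanes involve at most two coordinates each, over any field. For all subarrangements of the Weyl arrangements of types $B$ and $D$, we obtain explicit generators, the Hilbert series, the residue ideals and a Hochster-type formula for the projective dimension. As applications, we show that the maximal projective dimension $\ell-2$ occurs in every rank $\ell\geq4$, and that residue ideals of real arrangements can have embedded primes. We also determine all graded Betti numbers in the graphic case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, $S=\K[x_1,\dots,x_\ell]$, and $\A$ an arrangement of linear hyperplanes in $\K^\ell$. Two mutually dual graded $S$-modules are attached to $\A$: the module $D(\A)$ of logarithmic vector fields and the module $\Omega^1(\A)$ of logarithmic $1$-forms \cite{Sa,OT}. Both are free for a Weyl arrangement. Its subarrangements are usually not free, and for them even a generating set is hard to find.

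In type $A$ this difficulty was recently overcome. For $H\in\A$ with defining form $\alpha_H$, Abe and Murai \cite{AM} introduced the {\bf residue ideal} $J_\A^H\subset\overline S=S/(\alpha_H)$, which fits into an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Omega^1(\A\setminus H)\longrightarrow\Omega^1(\A)\stackrel{\res}{\longrightarrow}J_\A^H\longrightarrow0.
\end{equation}
They computed it for the graphic arrangement $\A_G=\{x_i=x_j\mid\{i,j\}\in E(G)\}$ of a graph $G$ on $[\ell]=\{1,\dots,\ell\}$, and deduced that $\Omega^1(\A_G)$ is generated by the forms
\begin{equation}\label{eq:AM}
\gamma_F=\sum_{i\in F}\frac{dx_i}{\prod_{j\in F\setminus i}(x_j-x_i)},
\end{equation}
where $F$ is a non-empty clique of $G$. They then expressed $\Omega^1(\A_G)$ through the cover ideal of the complementary graph, and obtained its Hilbert series, its local cohomology and the bound $\pd_S\Omega^1(\A_G)\leq\frac\ell2-1$ (see \cite[Theorems 1.3--1.6 and \S7]{AM}).

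Beyond type $A$, earlier work deals mostly with freeness or with $D(\A)$. Freeness in type $B$ has been characterized for several classes of subarrangements \cite{ER,STT,TT}. Generators of $D(\A_G)$ were found by M\"uhlherr \cite{Mu} (see also \cite{AM2}), and Wang and Guo \cite{WG} extended them to the arrangements $x_1\cdots x_\ell\prod_{\{i,j\}\in E(G)}(x_i^r-x_j^r)=0$. Here we describe $\Omega^1(\A)$ for a class which contains all of these arrangements.

\subsection*{Gain-graphic arrangements}
We call $\A$ {\bf gain-graphic} if each of its hyperplanes is either a {\bf loop} $x_i=0$ or an {\bf edge} $x_j=gx_i$ with $i\ne j$ and $g\in\K^\times$. Two indices may be joined by any number of edges. The language comes from Zaslavsky's theory of gain graphs \cite{Za}. Let
\[N=\{i\in[\ell]\mid\{x_i=0\}\notin\A\}.\]
For $\varnothing\ne W\subset[\ell]$, let $Z_W$ be the finite set of all $z\in(\K^\times)^W$ such that $z_{\min W}=1$ and the hyperplane $x_i/z_i=x_j/z_j$ is in $\A$ for all distinct $i,j\in W$. Its elements are the {\bf balanced cliques} on $W$. The sets $W$ with $Z_W\ne\varnothing$, together with $\varnothing$, form a simplicial complex $\Delta(\A)$.

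We write $z^W=\prod_{i\in W}z_i$, and $z^b=\prod_{i\in W} z_i^{b_i}$ and $|b|=\sum_{i\in W} b_i$ for $b\in\Z^W$. For $z\in(\K^\times)^W$ and $d\in\Z$, put $y_i=x_i/z_i$ and
\begin{equation}\label{eq:gamma}
\gamma_z^d=\sum_{i\in W}\frac{y_i^{-d-1}}{z^W\prod_{j\in W\setminus i}(y_j-y_i)}\,\frac{dx_i}{x_i}.
\end{equation}
For a function $c\in\K^{Z_W}$, put $\gamma_W^d(c)=\sum_{z\in Z_W}c(z)\gamma_z^d$. Call $b\in\Z^W$ {\bf admissible} if $b\geq0$, or if $b+\mathbf e_i\geq0$ for some $i\in W\cap N$, where $\mathbf e_i$ is the $i$th unit vector. Let $M_{W,d}\subset\K^{Z_W}$ be spanned by the functions $z\mapsto z^b$ with $b$ admissible and $|b|=d$. Let $E_{W,d}$ be its orthogonal complement for the pairing $\langle c,c'\rangle=\sum_zc(z)c'(z)$. Our main theorem is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
For every gain-graphic arrangement $\A$ over any field,
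\[
\Omega^1(\A)=\bigoplus_{\varnothing\ne W\in\Delta(\A)}\ \bigoplus_{d\in\Z}\ \K[x_k\mid k\notin W]\otimes_\K\gamma_W^d(E_{W,d})
\]
as vector spaces, and each map $\gamma_W^d$ is injective.
\end{theorem}

When $N=\varnothing$, the function $d\mapsto\dim M_{W,d}$ is the Hilbert function of the finite set $Z_W$ in projective space. For $\ell=3$, the set $Z_{[3]}$ consists of the inner triple points that Marchesi and Vall\`es \cite{MV} used to study triangular arrangements. We also extend the description by cover ideals to all subarrangements of the monomial reflection arrangements (Proposition \ref{prop:cover}).

\subsection*{Types $B$ and $D$}
Suppose $\operatorname{char}\K\ne2$. Let $\D_\ell=\{x_i=\pm x_j\mid i<j\}$ and $\B_\ell=\D_\ell\cup\{x_i=0\mid i\in[\ell]\}$. Let $\A\subset\B_\ell$ and $W\in\Delta(\A)$. Consider the graph on $W$ in which two indices are adjacent if exactly one edge of $\A$ joins them. Its connected components are the {\bf blocks} of $W$, and a block is {\bf looped} if it is disjoint from $N$. Let $\Pi_W$ be the set of blocks, $\Lambda_W$ the set of looped blocks, $p_W=|\Pi_W|$ and $q_W=|\Lambda_W|$. For $I\subset\Pi_W$ put $\chi_I(z)=\prod_{B\in I}z_{\min B}$, and for $W\neq\varnothing$ define
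\[
\gamma_W=\gamma_W^{q_W-2}(\chi_{\Lambda_W}),\qquad\delta_W=\gamma_W^{p_W-4}(\chi_{\Pi_W}).
\]

\begin{theorem}[Theorem \ref{thm:gens}]\label{intro:gens}
For every $\A\subset\B_\ell$, the module $\Omega^1(\A)$ is generated by the forms $\gamma_W$ and $\delta_W$ with $\varnothing\ne W\in\Delta(\A)$. One may omit $\delta_W$ when $p_W-q_W\leq1$.
\end{theorem}

This answers \cite[Question 8.3]{AM}. For a graphic arrangement we have $p_W=1$ and $q_W=0$, and we recover the generators \eqref{eq:AM}. We also obtain a closed formula for the Hilbert series, and generators of every residue ideal (Theorem \ref{thm:residue}). The latter solves the first part of \cite[Problem 8.4]{AM} for all classical types.

\subsection*{Projective dimensions and Betti numbers}
For every gain-graphic arrangement, we compute $\Ext_S^j(\Omega^1(\A),S)$ from an explicit cochain complex on $\Delta(\A)$ (Theorem \ref{thm:ext}). In type $B$ this reduces the projective dimension to the cohomology of finite complexes of matrices with entries $0,\pm1$ (Corollary \ref{cor:hochster}).

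Reflexivity gives $\pd_S\Omega^1(\A)\leq\ell-2$ for $\ell\geq 2$. Abe and Murai gave examples of equality for $\ell=4,5$ and asked whether it can hold for all $\ell\geq6$ \cite[Question 5.11]{AM}. They also left open whether a residue ideal of a real arrangement can have an embedded prime \cite[\S5.3]{AM}. One construction settles both questions.

\begin{theorem}[Theorem \ref{thm:max}]\label{intro:max}
Let $\operatorname{char}\K\neq2$ and $\ell\geq4$, and let $\mathcal R$ consist of the $\ell-1$ hyperplanes defined by
\[x_1+x_2,\quad x_2+x_3,\quad\dots,\quad x_{\ell-2}+x_{\ell-1},\quad x_{\ell-1}-x_1.\]
Then $\pd_S\Omega^1(\D_\ell\setminus\mathcal R)=\ell-2$, and the residue ideal of $\B_\ell\setminus\mathcal R$ along $x_\ell=0$ has an embedded prime of height $\ell-1$.
\end{theorem}

Our last result solves \cite[Problem 7.23]{AM}. Let $F_1,\dots,F_s$ be the maximal cliques of a graph $G$. For $k\geq1$, let $\mathcal N_k(G)$ be the simplicial complex whose non-empty faces are the sets $\sigma\subset[s]$ with $|\bigcap_{a\in\sigma}F_a|\geq k$. These are the higher nerves, in the sense of \cite{Dao}, of the clique complex of $G$.

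\begin{theorem}[Theorem \ref{thm:betti}]\label{intro:betti}
The graded Betti numbers of $\Omega^1(\A_G)$ are $\beta_{i,1-k}=\dim_\K H_i(\mathcal N_k(G);\K)$ for $k\geq1$, and $\beta_{i,j}=0$ for $j>0$.
\end{theorem}

We prove Theorem \ref{intro:main} in \S2 by partial fractions. In \S3 we specialize to types $B$ and $D$ and prove Theorems \ref{intro:gens} and \ref{intro:max}. Ext modules are treated in \S4 and Betti numbers in \S5. In \S6 we list what remains open.

\section{Logarithmic $1$-forms of gain-graphic arrangements}

We first translate the definition of $\Omega^1(\A)$ into conditions on coefficients, and then solve these conditions.

\subsection{Preliminaries}
Put $Q(\A)=\prod_{H\in\A}\alpha_H$. A rational $1$-form $\omega$ belongs to $\Omega^1(\A)$ if $Q(\A)\omega$ has polynomial coefficients and $\omega\wedge d\alpha_H$ has no pole along $H$ for every $H\in\A$. The module $D(\A)$ consists of the derivations $\theta$ of $S$ with $\theta(\alpha_H)\in(\alpha_H)$ for every $H\in\A$. We set $\deg dx_i=\deg\partial_{x_i}=0$. The two graded modules are then $S$-duals of each other \cite[Theorem 4.75]{OT}.

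From now on $\A$ is gain-graphic. Let $Q_i$ be the product of the defining forms of the edges at $i$, and write $S_{W^c}=\K[x_k\mid k\notin W]$.

\begin{lemma}\label{lem:abc}
A rational form $\omega=\sum_if_i\,dx_i/x_i$ lies in $\Omega^1(\A)$ if and only if
\begin{itemize}
\item[(a)] $Q_if_i\in S[x_i^{-1}]$ for all $i$;
\item[(b)] $f_i+f_j$ has no pole along any edge joining $i$ and $j$;
\item[(c)] $f_i$ has order $\geq0$ along $x_i=0$ for all $i$, and order $\geq1$ if $i\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
Membership can be tested along each irreducible hypersurface. Along an edge $H$ with $\alpha_H=x_j-gx_i$, all variables are units and
\[d\alpha_H\equiv x_j\Big(\frac{dx_j}{x_j}-\frac{dx_i}{x_i}\Big)\pmod{\alpha_H}.\]
So the condition there is that $f_i$ and $f_j$ have at most simple poles, while $f_i+f_j$ and all $f_k$ with $k\ne i,j$ are regular. Along $x_i=0$, the condition is that all $f_k$ with $k\ne i$ are regular and that (c) holds for $i$. Along any other hypersurface, all $f_k$ must be regular. Together these conditions are (a), (b) and (c).
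\end{proof}

\subsection{The decomposition theorem}
Theorem \ref{intro:main} follows from the next statement.

\begin{theorem}\label{thm:main}
The forms satisfying {\rm(a)} and {\rm(b)} are exactly the finite sums
\begin{equation}\label{eq:sum}
\omega=\sum_{W,d,m}m\,\gamma_W^d(c_{W,d,m}),
\end{equation}
where $\varnothing\ne W\in\Delta(\A)$, $d\in\Z$, $m$ is a monomial of $S_{W^c}$ and $c_{W,d,m}\in\K^{Z_W}$. The functions $c_{W,d,m}$ are determined by $\omega$. Moreover, $\omega\in\Omega^1(\A)$ if and only if $c_{W,d,m}\in E_{W,d}$ for all $W,d,m$.
\end{theorem}

\begin{proof}
Consider pairs $(W,z)$ with $z\in(\K^\times)^W$ and $z_{\min W}=1$, and put $y_j=x_j/z_j$. Call $(W,z)$ a star at $i$ if $i\in W$ and $\{y_i=y_j\}\in\A$ for all $j\in W\setminus i$. Thus $z\in Z_W$ if and only if $(W,z)$ is a star at every $i\in W$.

We begin with (a). For $j\ne i$, let $Q_{ij}=\prod_g(x_j-gx_i)$ be the product over the edges joining $i$ and $j$. The differences $(g-g')x_i$ of its roots are units of $\K[x_i^{\pm1}]$. Hence $Q_{ij}^{-1}\K[x_i^{\pm1}][x_j]$ is free over $\K[x_i^{\pm1}]$, with a basis formed by the powers $x_j^n$ for $n\geq0$ and the fractions $(x_j-gx_i)^{-1}$. Taking the tensor product over $j\ne i$, we see that $f_i$ satisfies (a) if and only if
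\begin{equation}\label{eq:pf}
f_i=\sum_{(W,z)\text{ a star at }i}\frac{c^i_{W,z}(y_i)}{z^W\prod_{j\in W\setminus i}(y_j-y_i)}
\quad\text{with }c^i_{W,z}(\tau)\in S_{W^c}[\tau^{\pm1}],
\end{equation}
and that this expression is unique. Put $c^i_{W,z}=0$ if $i\in W$ but $(W,z)$ is not a star at $i$.

Next we impose (b). Let $H$ be an edge with $\alpha_H=x_j-gx_i$. The terms of $f_i$ and $f_j$ with a pole along $H$ are those with $i,j\in W$ and $z_j=gz_i$. For these terms $y_j-y_i=\alpha_H/z_j$. Hence the restriction of $\alpha_H(f_i+f_j)$ to $H$ is
\[
\sum_{(W,z):\ i,j\in W,\ z_j=gz_i}\frac{z_j\,(c^i_{W,z}-c^j_{W,z})(y_i)}{z^W\prod_{k\in W\setminus\{i,j\}}(y_k-y_i)}.
\]
This is a partial fraction expansion in the variables $x_k$ with $k\ne i,j$, in which different pairs $(W,z)$ have different sets of poles. So (b) holds along $H$ if and only if $c^i_{W,z}=c^j_{W,z}$ for all pairs in the sum.

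Suppose that (b) holds and $c^i_{W,z}\ne0$. Then $(W,z)$ is a star at $i$, so $c^j_{W,z}=c^i_{W,z}\ne0$ for all $j\in W$. It follows that $(W,z)$ is a star at every $j\in W$. Therefore (b) holds if and only if $c^i_{W,z}$ vanishes for $z\notin Z_W$ and is independent of $i$ for $z\in Z_W$. Expanding the common value in the monomials $m\tau^{-d-1}$ proves the first two assertions.

It remains to impose (c) on \eqref{eq:sum}. We expand $f_i$ as a Laurent series in $x_i$, using $(y_j-y_i)^{-1}=\sum_{n\geq0}y_i^ny_j^{-n-1}$. This gives
\[
f_i=\sum_{W\ni i,\ d,\ m}\ \sum_b\ \langle c_{W,d,m},z^b\rangle\ m\prod_{j\in W}x_j^{-b_j-1},
\]
where $b\in\Z^W$ runs over the vectors with $|b|=d$ and $b_j\geq0$ for $j\ne i$. In each Laurent monomial on the right, $W\setminus i$ is the set of indices $j\ne i$ with a negative exponent. So the monomial determines $W$, $m$, $b$ and $d$, and no cancellation occurs. The exponent of $x_i$ is $-b_i-1$. Thus (c) holds for $i$ if and only if $\langle c_{W,d,m},z^b\rangle=0$ whenever $b_i\geq0$, and also whenever $b_i=-1$ and $i\in N$. As $i$ runs over $W$, these vectors $b$ are exactly the admissible ones with $|b|=d$.
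\end{proof}

\subsection{Hilbert series and generators}
The form $\gamma_z^d$ has degree $-d-|W|-1$. Also $E_{W,d}=0$ for large $d$, since forms of large degree separate the points of $Z_W$. This yields the Hilbert series.

\begin{cor}\label{cor:hilb}
For every gain-graphic arrangement $\A$,
\[
\Hilb(\Omega^1(\A),t)=\sum_{\varnothing\ne W\in\Delta(\A)}\ \sum_{d\in\Z}\big(|Z_W|-\dim_\K M_{W,d}\big)\frac{t^{-d-|W|-1}}{(1-t)^{\ell-|W|}}.
\]
\end{cor}

We now describe the module structure. For $\lambda\in\K^\times$ and $k\in W$, the definition \eqref{eq:gamma} and the identity $y_k=y_i+(y_k-y_i)$ give
\begin{equation}\label{eq:mult}
\gamma^d_{\lambda z}=\lambda^d\gamma_z^d,\qquad x_k\gamma_z^d=z_k\gamma_z^{d-1}+\gamma^d_{z|_{W\setminus k}},
\end{equation}
where the last term is zero if $W=\{k\}$. If $b$ is admissible then so is $b+\mathbf e_k$. Hence $E_W=\bigoplus_dE_{W,d}$ is a module over $\K[x_k\mid k\in W]$, where $x_k$ sends $c\in E_{W,d}$ to $z_kc\in E_{W,d-1}$.

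Let $\Omega_W=\bigoplus_dS_{W^c}\cdot\gamma_W^d(E_{W,d})$ be the summand of $\Omega^1(\A)$ indexed by $W$, and put $\Omega_\varnothing=0$. By \eqref{eq:mult} and Theorem \ref{thm:main},
\begin{equation}\label{eq:cong}
x_k\gamma_W^d(c)-\gamma_W^{d-1}(z_kc)\in\Omega_{W\setminus k}\qquad\text{for }k\in W,\ c\in E_{W,d}.
\end{equation}

\begin{cor}\label{cor:gens}
For every $F\subset[\ell]$, the sum $\Omega_{\leq F}=\bigoplus_{W\subset F}\Omega_W$ is an $S$-submodule of $\Omega^1(\A)$. It is generated by the forms $\gamma_W^d(c)$, where $W\subset F$ and $c\in E_{W,d}$ runs over a homogeneous generating set of $E_W$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:cong}. Let $\Omega'$ be the submodule generated by the listed forms. We show $\Omega_W\subset\Omega'$ for $W\subset F$ by induction on $|W|$. By \eqref{eq:cong} and the induction hypothesis, $\gamma_W^d(c)\in\Omega'$ implies $\gamma_W^{d-1}(z_kc)\in\Omega'$ for $c\in E_{W,d}$ and $k\in W$. Hence $\Omega'$ contains every $\gamma_W^d(E_{W,d})$, and so it contains $\Omega_W$.
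\end{proof}

\subsection{An analogue of the cover ideal}
Suppose that $\K$ contains a primitive $r$th root of unity, where $r\geq1$. Let $\B$ be the arrangement $x_1\cdots x_\ell\prod_{i<j}(x_i^r-x_j^r)=0$. For $H\in\B$ put $\p_H=(\alpha_H,\,x_i^r-T)\subset S[T]$, where $x_i$ is any variable occurring in $\alpha_H$.

\begin{prop}\label{prop:cover}
For every $\A\subset\B$ there is an isomorphism of $S$-modules
\[
\Omega^1(\A)\cong\Big(\bigcap_{H\in\B\setminus\A}\p_H\Big)\Big/\Big(\prod_{i=1}^\ell(x_i^r-T)\Big).
\]
\end{prop}

\begin{proof}
For $P(T)\in S[T]$, put $f_i=P(x_i^r)/\prod_{j\ne i}(x_j^r-x_i^r)$ and $\omega_P=\sum_if_i\,dx_i/x_i$. The function $(x_j^r-x_i^r)(f_i+f_j)$ vanishes along each edge joining $i$ and $j$, so $\omega_P\in\Omega^1(\B)$ by Lemma \ref{lem:abc}. The kernel of $P\mapsto\omega_P$ is generated by $\prod_i(x_i^r-T)$. In particular $\omega_1,\omega_T,\dots,\omega_{T^{\ell-1}}$ are $S$-independent. Their degrees add up to $-r\binom\ell2-\ell=-|\B|$, so they form a basis of $\Omega^1(\B)$ by Saito's criterion (see \cite[Theorem 3.7]{AM}).

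Now $\omega_P\in\Omega^1(\A)$ if and only if $\omega_P$ has no pole along any $H\in\B\setminus\A$. If $x_i$ occurs in $\alpha_H$, this means that $\alpha_H$ divides $P(x_i^r)$, that is, $P\in\p_H$.
\end{proof}

For $r=1$ and $\A=\A_G$, put $u_i=x_i-T$. Modulo $u_1\cdots u_\ell$, the intersection is $T$ times the cover ideal $\bigcap_{\{i,j\}\notin E(G)}(u_i,u_j)$. This is \cite[Theorem 1.5]{AM} after extension of scalars.

\section{Subarrangements of types $B$ and $D$}

Throughout this section $\operatorname{char}\K\ne2$ and $\A\subset\B_\ell$. The spaces $E_{W,d}$ can then be computed with characters.

\subsection{Generators and Hilbert series}

\begin{theorem}\label{thm:gens}
The module $\Omega^1(\A)$ is generated by the forms $\gamma_W$ with $\varnothing\ne W\in\Delta(\A)$, together with those $\delta_W$ for which $p_W-q_W\geq2$. Its Hilbert series is
\[
\sum_{\varnothing\ne W\in\Delta(\A)}\frac{t^{1-|W|}}{(1-t)^{\ell-|W|}}\left((1+t^{-1})^{q_W}+\frac{t^2(1+t^{-1})^{p_W}}{1-t^2}\right).
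\]
\end{theorem}

The proof rests on one lemma. For $I\subset\Pi_W$, put $e(I)=|I|$ if $I\subset\Lambda_W$, and $e(I)=|I|-2$ otherwise.

\begin{lemma}\label{lem:char}
Let $\varnothing\ne W\in\Delta(\A)$.
\begin{itemize}
\item[(1)] The set $\pm Z_W$ is a single orbit of the group $\{\pm1\}^{\Pi_W}$, which acts by changing signs blockwise.
\item[(2)] Among the functions $\chi_I$ with $|I|\equiv d\pmod2$, those with $e(I)\leq d$ form a basis of $M_{W,d}$, and the others form a basis of $E_{W,d}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If exactly one edge joins $i$ and $j$, it determines the ratio $z_j/z_i$. So $z\in Z_W$ is determined up to sign on each block. Indices in different blocks are joined by at least one edge, since $Z_W\ne\varnothing$, and hence by both. So all choices of signs occur.

(2) Let $|I|\equiv|I'|\pmod2$. The function $\chi_I\chi_{I'}$ is invariant under $z\mapsto-z$, so $\langle\chi_I,\chi_{I'}\rangle$ is half of its sum over $\pm Z_W$. By (1), this is $2^{p_W-1}$ if $I=I'$ and $0$ otherwise. As $|Z_W|=2^{p_W-1}$, the $\chi_I$ with $|I|\equiv d$ form an orthogonal basis of $\K^{Z_W}$.

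We have $z^b=\pm\chi_I$, where $I$ is the set of blocks on which $b$ has odd sum. The vectors $b\geq0$ with $|b|=d$ give exactly the sets $I$ with $|I|\equiv d$ and $|I|\leq d$. Allowing $b_i=-1$ for one $i\in W\cap N$ adds exactly the sets of size $d+2$ which contain the block of $i$. This proves the claim on $M_{W,d}$, and the claim on $E_{W,d}$ follows by orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gens}]
Write $[I,d]$ for $\chi_I$ regarded as an element of $E_{W,d}$. By Lemma \ref{lem:char}, a basis of $E_W$ consists of the elements $[I,|I|-2]$ with $I\subset\Lambda_W$ and the elements $[I,|I|-2n]$ with $I\subset\Pi_W$ and $n\geq2$. If $k$ lies in the block $B$, then
\[x_k[I,d]=\pm[I\mathbin{\triangle}\{B\},d-1],\qquad x_k^2[I,d]=[I,d-2],\]
where $\triangle$ is the symmetric difference. So $E_W$ is generated by $[\Lambda_W,q_W-2]$ and $[\Pi_W,p_W-4]$. If $p_W=q_W$, the second element is $x_k^2$ times the first. If $p_W=q_W+1$, it is $\pm x_k$ times the first, where $k$ lies in the block that is not looped. Corollary \ref{cor:gens} now gives the generators.

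By Lemma \ref{lem:char} again,
\[\sum_d(\dim E_{W,d})\,t^{-d-|W|-1}=\frac{t^{1-|W|}}{1-t^2}\sum_{I\subset\Pi_W}t^{-e(I)}.\]
The last sum equals $(1-t^2)(1+t^{-1})^{q_W}+t^2(1+t^{-1})^{p_W}$, and the Hilbert series follows from Corollary \ref{cor:hilb}.
\end{proof}

\begin{example}
For $\A=\D_3$ we have $p_W=|W|$ and $q_W=0$. The formula gives
\[\frac3{(1-t)^3}+\frac{6t^{-1}}{(1-t)^2}+\frac{t^{-3}+3t^{-2}}{1-t}=\frac{t^{-1}+t^{-2}+t^{-3}}{(1-t)^3},\]
in agreement with the exponents $(1,2,3)$.
\end{example}

\subsection{Residue ideals}
We recall the map in \eqref{eq:res}, see \cite[Theorem 5.3]{Ab} and \cite[Lemma 2.2]{AM}. A bar denotes restriction to $H$, and $\A^H=\{H\cap L\mid L\in\A\setminus H\}$. Put $\Theta_H=\overline{Q(\A\setminus H)}/Q(\A^H)\in\overline S$. Extend $\alpha_H$ to a system of linear coordinates, and let $f$ be the coefficient of $d\alpha_H$ in $\omega$. Then $\res(\omega)=\Theta_H\,\overline{\alpha_Hf}$. In the notation of Lemma \ref{lem:abc}, this gives
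\begin{equation}\label{eq:resf}
\res(\omega)=\begin{cases}\Theta_H\,\overline{f_i}&\text{if }\alpha_H=x_i,\\ \pm\Theta_H\,\overline{\alpha_Hf_i}/x_i&\text{if }\alpha_H=x_j\pm x_i.\end{cases}
\end{equation}

Given $i\in W\in\Delta(\A)$ and $\epsilon\in\pm Z_W$ with $\epsilon_i=1$, put
\[P_C=\prod_{k\in C}\frac1{x_k-\epsilon_kx_i},\qquad P'_C=\prod_{k\in C}\frac1{x_k+\epsilon_kx_i}\qquad(C\subset W\setminus i).\]
For a block $C\not\ni i$ and $I\subset\Pi_W$, put $P_C^I=P_C-P'_C$ if $C\in I$, and $P_C^I=P_C+P'_C$ otherwise.

\begin{theorem}\label{thm:residue}
Let $\A\subset\B_\ell$ and $H\in\A$.
\begin{itemize}
\item[(1)] If $\alpha_H=x_i$, then $J_\A^H$ is generated by the polynomials
\[\frac{\Theta_H}{x^{W\setminus i}}\prod_{C\in\Lambda_W,\ i\notin C}\Big(\sum_{k\in C}\frac{\epsilon_k}{x_k}\Big).\]
Here $W$ runs over the faces of $\Delta(\A)$ in which $i$ lies in a looped block, and one $\epsilon$ is chosen for each $W$.
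\item[(2)] If $\alpha_H=x_j-gx_i$ with $g=\pm1$, then $J_\A^H$ is generated by the polynomials
\[\Theta_H\,x_i^{-d-2}\,P_{Y\setminus\{i,j\}}\prod_{C\in\Pi_W,\ C\not\subset Y}P_C^I.\]
Here $W\supset\{i,j\}$ runs over the faces admitting some $\epsilon\in\pm Z_W$ with $(\epsilon_i,\epsilon_j)=(1,g)$, and one such $\epsilon$ is chosen. The set $Y$ is the union of the blocks containing $i$ or $j$, and $(I,d)$ is $(\Lambda_W,q_W-2)$ or $(\Pi_W,p_W-4)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gens}, it suffices to compute the residues of $\gamma_W$ and $\delta_W$. They vanish if $i\notin W$. So let $i\in W$, let $B$ be its block, and let $d\equiv|I|\pmod2$. By \eqref{eq:mult}, the form $\chi_I(z)\gamma_z^d$ is unchanged when $z$ is replaced by $-z$. We may therefore compute $\gamma_W^d(\chi_I)$ by summing over the $z\in\pm Z_W$ with $z_i=1$. For such $z$, the coefficient of $dx_i/x_i$ in $\gamma_z^d$ is $x_i^{-d-1}\prod_{k\in W\setminus i}(x_k-z_kx_i)^{-1}$. By Lemma \ref{lem:char}(1), the coefficient of $dx_i/x_i$ in $\gamma_W^d(\chi_I)$ is
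\begin{equation}\label{eq:product}
f_i=\chi_I(\epsilon)\,x_i^{-d-1}P_{B\setminus i}\prod_{C\in\Pi_W\setminus\{B\}}P_C^I.
\end{equation}

(1) As power series in $x_i$,
\[P_C+P'_C=\frac2{x^C}+O(x_i^2),\qquad P_C-P'_C=\frac{2x_i}{x^C}\sum_{k\in C}\frac{\epsilon_k}{x_k}+O(x_i^3).\]
So $f_i$ has order $|I\setminus\{B\}|-d-1$ along $H$. This order is $2$ for $\delta_W$. For $\gamma_W$ it is $1$ if $B\notin\Lambda_W$, and $0$ if $B\in\Lambda_W$. In the last case, \eqref{eq:resf} gives $\pm2^{p_W-1}$ times the stated element.

(2) If $j\notin W$, or if no $\epsilon$ has $(\epsilon_i,\epsilon_j)=(1,g)$, then $f_i$ has no pole along $H$. Otherwise exactly one factor of \eqref{eq:product} has a pole along $H$. If $j\in B$, it is $P_{B\setminus i}$, and $\alpha_HP_{B\setminus i}=P_{B\setminus\{i,j\}}$. If $j$ lies in another block $C$, it is $P_C^I$, and $\overline{\alpha_HP_C^I}=P_{C\setminus j}$. In both cases \eqref{eq:resf} gives the stated element up to sign.
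\end{proof}

\begin{example}
Let $Q(\A)=xyz(y^2-x^2)(z^2-x^2)(z-y)$ and $\alpha_H=x$. Then $\Theta_H=y^2z^2$, and the four faces containing $x$ give $y^2z^2$, $z^2$, $y^2$ and $y+z$. Thus $J_\A^H=(y+z,z^2)$, as in \cite[Example 4.8]{AM}.
\end{example}

\subsection{Maximal projective dimension and embedded primes}
Let $\ell\geq4$, $n=\ell-1$ and $H=\{x_\ell=0\}$, and let $\mathcal R$ be as in Theorem \ref{intro:max}. Write $\mathfrak m=(x_1,\dots,x_n)\subset\overline S$. For $\ell=4$, the arrangement in part (1) below was considered by DiPasquale \cite{Di2}, and this case of (1) is in \cite[Examples 3.13 and 5.12]{AM}.

\begin{theorem}\label{thm:max}
With this notation, the following hold.
\begin{itemize}
\item[(1)] For $\A=(\D_\ell\setminus\mathcal R)\cup\{H\}$ we have $J_\A^H=\mathfrak m$. The essential arrangement $\D_\ell\setminus\mathcal R$ satisfies $\pd_S\Omega^1(\D_\ell\setminus\mathcal R)=\ell-2$.
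\item[(2)] For $\A=\B_\ell\setminus\mathcal R$, the ideal $\mathfrak m$ is an embedded prime of $J_\A^H$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases, the pairs joined by exactly one edge form the cycle $1,2,\dots,n,1$, and all other pairs are joined by two edges. The edges on the cycle impose $z_1=z_2,\ \dots,\ z_{n-1}=z_n$ and $z_n=-z_1$. These equations have no common solution in signs, but every proper subset of them has one. Hence the faces of $\Delta(\A)$ containing $\ell$ are the sets $U\cup\{\ell\}$ with $U\subsetneq[n]$. In each of them $\{\ell\}$ is a looped block.

(1) Here $\Theta_H=x^{[n]}$ and no other block is looped. By Theorem \ref{thm:residue}(1), the ideal $J_\A^H$ is generated by the monomials $x^{[n]\setminus U}$ with $U\subsetneq[n]$, so it equals $\mathfrak m$. The module $\mathfrak m$ has depth $1$, so $\Tor^S_{\ell-1}(\mathfrak m,\K)\ne0$. Since $\Omega^1(\A)$ is reflexive, $\Tor^S_{\ell-1}(\Omega^1(\A),\K)=0$. The sequence \eqref{eq:res} then gives $\Tor^S_{\ell-2}(\Omega^1(\A\setminus H),\K)\ne0$. Reflexivity gives the opposite bound on the projective dimension. The hyperplanes $x_i=\pm x_\ell$ meet only in the origin, so $\A\setminus H$ is essential.

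(2) Here $\Theta_H=(x^{[n]})^2$ and all blocks are looped. So $J_\A^H$ is generated by
\[h_U=(x^{[n]\setminus U})^2\prod_{C\in\Pi_U}\Big(\sum_{k\in C}\epsilon_kx^{C\setminus k}\Big),\qquad U\subsetneq[n].\]
Each $h_U$ lies in $(x_1^2,\dots,x_n^2)$, so $x^{[n]}\notin J_\A^H$. Let $k\in[n]$ and $U=[n]\setminus k$, and let $j$ be a neighbor of $k$ on the cycle. Then each of $U$ and $U\setminus j$ is a single block. Using the same signs $\epsilon$ for both, we get
\[x_jh_U-h_{U\setminus j}=\epsilon_jx_kx^{[n]}.\]
Hence $(J_\A^H:x^{[n]})=\mathfrak m$, and $\mathfrak m$ is an associated prime.

Finally, every $h_U$ lies in $(x_1,x_2)$. This is clear unless $1,2\in U$. In that case $1$ and $2$ lie in the same block $C$, and each $x^{C\setminus k}$ is divisible by $x_1$ or $x_2$. Since $n\geq3$, the prime $\mathfrak m$ is not minimal over $J_\A^H$.
\end{proof}

\section{Ext modules and projective dimension}

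We return to an arbitrary gain-graphic arrangement over any field and compute the modules $\Ext^j_S(\Omega^1(\A),S)$. By local duality, they determine the local cohomology of $\Omega^1(\A)$.

\subsection{A cochain complex on $\Delta(\A)$}
For $W\neq\varnothing$, let $L_W=S+\sum_{i\in W\cap N}x_i^{-1}S$. For $z\in Z_W$, let $\phi_z:L_W\to S_{W^c}[\tau^{\pm1}]$ be the substitution $x_i\mapsto z_i\tau$ for $i\in W$. Define
\[\M_W=L_W\Big/\bigcap_{z\in Z_W}\ker\phi_z\ \cong\ M_W\otimes_\K S_{W^c},\qquad\text{where }M_W=\bigoplus_dM_{W,d}\,\tau^d.\]
This module is zero if $W\notin\Delta(\A)$. If $W\subset W'$, each element of $Z_{W'}$ restricts to a scalar multiple of an element of $Z_W$. So the inclusion $L_W\subset L_{W'}$ induces a map $\M_W\to\M_{W'}$. With the usual simplicial signs, we obtain a cochain complex of graded $S$-modules
\[\M^0\to\M^1\to\cdots,\qquad\M^j=\bigoplus_{|W|=j+1}\M_W.\]

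\begin{theorem}\label{thm:ext}
For all $j\geq0$ we have $\Ext_S^j(\Omega^1(\A),S)\cong H^j(\M^\bullet)(-1)$. In particular,
\[\pd_S\Omega^1(\A)=\max\{j\mid H^j(\M^\bullet)\ne0\}\leq\dim\Delta(\A).\]
\end{theorem}

DiPasquale used complexes of this kind to test freeness, for graphs in \cite{Di1} and for all multiarrangements in \cite{Di2}, building on Brandt and Terao \cite{BT}. The idea of combining a support estimate with a hyper-Ext spectral sequence comes from \cite{Di2} and from Schenck and Stiller \cite{SS}. We start with the support estimate.

\begin{lemma}\label{lem:supp}
If $j\geq1$ and $\p\subset S$ is a prime with $H^j(\M^\bullet)_\p\ne0$, then $\height\p\geq j+2$.
\end{lemma}

\begin{proof}
Let $X=\{i\mid x_i\in\p\}$. Call $i,k\notin X$ equivalent if $x_k-gx_i\in\p$ for some $g\in\K^\times$. For $z\in(\K^\times)^W$, put $I_z=(x_i/z_i-x_k/z_k\mid i,k\in W)$. The module $\M_W$ is annihilated by $\bigcap_{z\in Z_W}I_z$. So if $(\M_W)_\p\ne0$, then $I_z\subset\p$ for some $z\in Z_W$, and $W$ lies in $X$ or in one equivalence class. Thus $\M_\p^\bullet$ is a direct sum of one complex for $X$ and one for each class.

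The summand for $X$ vanishes above degree $|X|-1$. If $|X|\geq2$, its differential into degree $|X|-1$ is surjective, because $L_X=\sum_{i\in X}L_{X\setminus i}$. So if this summand has cohomology in degree $j$, then $\height\p\geq|X|\geq j+2$.

Now suppose that the summand for a class $Y$ has cohomology in degree $j$. There is $w\in(\K^\times)^Y$, unique up to a scalar, such that the forms $y_i=x_i/w_i$ for $i\in Y$ are congruent modulo $\p$. Let $\Gamma$ be the graph on $Y$ in which $i$ and $k$ are adjacent if $\{y_i=y_k\}\in\A$. The variables indexed by $Y$ are units in $S_\p$. Hence the summand is the localization of the complex with terms
\[S/I_{w|_W}\cong S[\tau]/(u_i\mid i\in W),\qquad u_i=y_i-\tau,\]
where $W$ runs over the non-empty cliques of $\Gamma$.

Regard $S[\tau]$ as a polynomial ring in $\tau$, the $u_i$ with $i\in Y$, and the $x_k$ with $k\notin Y$. As a complex of vector spaces, the complex above is a direct sum indexed by the monomials $\mu$. The summand for $\mu$ is the cochain complex of the clique complex of the subgraph induced on $\{i\in Y\mid u_i\nmid\mu\}$. A clique complex with at most $j+2$ vertices has no cohomology in degree $j\geq 1$. Indeed, a non-zero $j$-cycle would be supported on the whole boundary of a $(j+1)$-simplex, and that simplex would then be a clique. Therefore $|Y|\geq j+3$, and $\height\p\geq|Y|-1\geq j+2$.
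\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The map $(h_i)\mapsto\theta=\sum_ix_ih_i\partial_{x_i}$ identifies $\M^0(-1)$ with the module of derivations tangent to all loops of $\A$. On an edge $x_j=gx_i$, the polynomial $\theta(x_j-gx_i)$ restricts to $x_j(h_j-h_i)$. Hence $H^0(\M^\bullet)(-1)\cong D(\A)$.

Let $\varnothing\ne W\in\Delta(\A)$. The module $M_W$ is non-zero and finitely generated over $\K[x_i\mid i\in W]$. Its Hilbert function is bounded, and each $x_i$ with $i\in W$ acts injectively on it. So it is Cohen--Macaulay of dimension one, and $\M_W$ is Cohen--Macaulay of codimension $|W|-1$. Thus $\Ext_S^a(\M^j,S)=0$ for $a\ne j$.

Take a bounded complex $F^\bullet$ of finitely generated graded free modules which is quasi-isomorphic to $\M^\bullet$. The spectral sequence
\[\Ext_S^a(\M^j,S)\ \Longrightarrow\ H^{a-j}(\Hom_S(F^\bullet,S))\]
shows that $\Hom_S(F^\bullet,S)$ has cohomology only in degree $0$. Call this module $\Omega'$. Dualizing once more gives $\Ext_S^j(\Omega',S)\cong H^j(\M^\bullet)$ for all $j$.

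Let $\p$ be a prime with $j=\pd\Omega'_\p\geq1$. Then $\Ext_S^j(\Omega',S)_\p\ne0$, so $\depth\Omega'_\p=\height\p-j\geq2$ by Lemma \ref{lem:supp}. Every localization of $\Omega'$ is therefore free or of depth at least $2$, and so $\Omega'$ is reflexive \cite[Proposition 1.4.1]{BH}. Its dual is $H^0(\M^\bullet)\cong D(\A)(1)$. Hence $\Omega'\cong\Omega^1(\A)(-1)$, which proves the theorem.
\end{proof}

\subsection{A Hochster-type formula in types $B$ and $D$}
Let $\operatorname{char}\K\ne2$ and $\A\subset\B_\ell$. All $x_i^2$ with $i\in W$ act on $\M_W$ as the same operator $T=\tau^2$, and $T$ commutes with the differential. For $U\subset[\ell]$, put
\[\C^j(U)=\bigoplus_{W\subset U,\ |W|=j+1}\ \bigoplus_{K\subset U\setminus W}M_W\cdot x^K.\]
The maps $\M_W\to\M_{W'}$ with $W\subset W'\subset U$ make $\C^\bullet(U)$ a complex. By Lemma \ref{lem:char}, it is free over $\K[T]$ with the finite basis
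\[\chi_I\tau^{e(I)}x^K\qquad(\varnothing\ne W\in\Delta(\A),\ W\subset U,\ I\subset\Pi_W,\ K\subset U\setminus W).\]
Each basis element is, up to sign, the class of a Laurent monomial. Its image in $\M_{W'}$ for $W'\in\Delta(\A)$ is thus $\pm T^a$ times a basis element, with $a\geq0$. So $\overline\C{}^\bullet(U)=\C^\bullet(U)/T\C^\bullet(U)$ is a finite complex of matrices with entries $0,\pm1$.

\begin{cor}\label{cor:hochster}
For every $\A\subset\B_\ell$,
\[\Hilb\big(\Ext_S^j(\Omega^1(\A),S),t\big)=t\sum_{U\subset[\ell]}\Hilb\big(H^j(\C^\bullet(U)),t\big)\Big(\frac{t^2}{1-t}\Big)^{\ell-|U|}.\]
Moreover, $\pd_S\Omega^1(\A)$ is the largest $j$ such that $H^j(\overline\C{}^\bullet(U))\ne0$ for some $U$. In particular, $\A$ is free if and only if these spaces vanish for all $U$ and all $j\geq1$.
\end{cor}

\begin{proof}
The operator $u_k=x_k^2-T$ commutes with the differential and kills $\M_W$ when $k\in W$. A basis of $\K[T][x_k]$ over $\K[T]$ consists of $1$, $x_k$ and the set $V_k=\{u_k^a,\,x_ku_k^a\mid a\geq1\}$. It follows that $\M^\bullet$ is the direct sum of the subcomplexes $v\cdot\C^\bullet(U)$, where $U\subset[\ell]$ and $v=\prod_{k\notin U}v_k$ with $v_k\in V_k$. Each of them is isomorphic to $\C^\bullet(U)(-\deg v)$. The set $V_k$ has one element in each degree $\geq2$, so Theorem \ref{thm:ext} gives the first formula. By the long exact sequence for multiplication by $T$ and Nakayama's lemma, $\C^\bullet(U)$ and $\overline\C{}^\bullet(U)$ have their top non-zero cohomology in the same degree. This proves the remaining claims.
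\end{proof}

\section{Betti numbers of graphic arrangements}

For a graphic arrangement, the decomposition of \S2 yields a free resolution. We write $\beta_{i,j}=\dim_\K\Tor_i^S(\Omega^1(\A_G),\K)_j$, and $H_i$ denotes unreduced simplicial homology.

\begin{theorem}\label{thm:betti}
For every graph $G$ on $[\ell]$, we have $\beta_{i,j}=0$ for $j>0$, and
\[\beta_{i,1-k}=\dim_\K H_i(\mathcal N_k(G);\K)\qquad\text{for }k\geq1.\]
\end{theorem}

For $\A=\A_G$, the complex $\Delta(\A)$ is the clique complex of $G$, and $Z_W$ is one point for each non-empty clique $W$. We have $E_{W,d}=\K$ for $d\leq-2$ and $E_{W,d}=0$ otherwise. By Corollary \ref{cor:gens}, the module $\Omega_{\leq F}$ is generated by the forms $\gamma_W$ of \eqref{eq:AM} for the cliques $W\subset F$.

\begin{lemma}\label{lem:free}
Let $F$ be a clique. Then $\Omega_{\leq F}$ is free of rank $|F|$. For $1\leq k\leq|F|$, all $\gamma_W$ with $W\subset F$ and $|W|=k$ have the same class $g_k$ in $\Omega_{\leq F}\otimes_S\K$, and these classes form a basis.
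\end{lemma}

\begin{proof}
For $i,j\in W$, equation \eqref{eq:mult} gives the relation $(x_i-x_j)\gamma_W=\gamma_{W\setminus i}-\gamma_{W\setminus j}$ of \cite[Lemma 7.7]{AM}. Any two $k$-subsets of $F$ are connected by exchanges of one element, so $g_k$ is well defined. By Nakayama's lemma, $\Omega_{\leq F}$ is generated by $|F|$ elements. It has rank $|F|$, since it contains $dx_i$ for $i\in F$ and involves no other differentials. So these generators form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
For $\varnothing\ne\sigma\subset[s]$, put $F_\sigma=\bigcap_{a\in\sigma}F_a$. Let $\mathcal F_i=\bigoplus_{|\sigma|=i+1}\Omega_{\leq F_\sigma}$, with the differential given by the alternating sum of the inclusions. As a complex of vector spaces, $\mathcal F_\bullet$ is a direct sum over the non-empty cliques $W$. The summand for $W$ is $\Omega_W$ tensored with the chain complex of the full simplex on the non-empty set $\{a\mid W\subset F_a\}$. Hence the sum map $\mathcal F_0\to\bigoplus_W\Omega_W=\Omega^1(\A_G)$ makes $\mathcal F_\bullet$ a resolution, and it is free by Lemma \ref{lem:free}.

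The class $g_k$ has degree $1-k$. It occurs in $\Omega_{\leq F_\sigma}\otimes_S\K$ exactly when $|F_\sigma|\geq k$, and each inclusion sends $g_k$ to $g_k$. So $\mathcal F_\bullet\otimes_S\K$ vanishes in positive internal degrees, and its part of degree $1-k$ is the chain complex of $\mathcal N_k(G)$.
\end{proof}

\begin{example}
Let $G$ be the graph of the octahedron. Then $\mathcal N_1(G)$ is homotopy equivalent to a $2$-sphere, $\mathcal N_2(G)$ is the graph of the cube, and $\mathcal N_3(G)$ consists of eight points. The minimal free resolution is therefore
\[0\to S\to S(1)^5\to S\oplus S(1)\oplus S(2)^8\to\Omega^1(\A_G)\to0.\]
\end{example}

\section{Concluding remarks and questions}

We end with some questions that the results above do not settle.

\subsection*{Freeness in type $B$}
Corollary \ref{cor:hochster} decides the freeness of every subarrangement of $\B_\ell$, but it does so by linear algebra. The criteria of \cite{ER,STT,TT} apply to smaller classes and are graph-theoretic.

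\begin{problem}
Derive from Corollary \ref{cor:hochster} a characterization of the free subarrangements of $\B_\ell$ by forbidden signed subgraphs.
\end{problem}

\subsection*{Minimal resolutions}
The generating set in Theorem \ref{thm:gens} need not be minimal. The proof of Theorem \ref{thm:betti} does not carry over to type $B$, because $\Omega_{\leq F}$ need not be free for $F\in\Delta(\A)$.

\begin{problem}
Determine the graded Betti numbers of $\Omega^1(\A)$ for $\A\subset\B_\ell$.
\end{problem}

\subsection*{Residue ideals}
Two parts of \cite[Problem 8.4]{AM} are not treated here: the exceptional root systems, and the question of which ideals in Theorem \ref{thm:residue} are Cohen--Macaulay of height two.

\end{document}
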